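\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Di}{\Delta_\infty}

\title{On the second Robin eigenvalue of the infinity Laplacian\\ in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amato, Masiello, Nitsch and Trombetti proved that, on convex sets of class $C^2$, the limit as $p\to+\infty$ of the second Robin eigenvalues of the $p$-Laplacian is the second eigenvalue of the $\infty$-Laplacian. They left open the case of Lipschitz sets. We prove the result for all convex sets and for all domains of class $C^{1,\alpha}$ with $\alpha>1/2$. We also show that, in every dimension $n\ge3$, it is false for domains of class $C^1$. Both conclusions extend to Neumann boundary conditions.
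\end{abstract}

\section{Introduction}

Fix $\beta>0$ and a bounded, connected, open Lipschitz set $\Omega\subset\R^n$, $n\ge2$. We denote by $\lambda_{1,p}(\Omega)<\lambda_{2,p}(\Omega)$ the two smallest eigenvalues of
\[
\begin{cases}
-\Delta_pu=\lambda|u|^{p-2}u&\text{in }\Omega,\\
|\nabla u|^{p-2}\partial_\nu u+\beta^p|u|^{p-2}u=0&\text{on }\partial\Omega.
\end{cases}
\]
As $p\to+\infty$ one obtains an eigenvalue problem for $\Di u=\langle D^2u\,\nabla u,\nabla u\rangle$, which is written in \eqref{P} below. Amato, Masiello, Nitsch and Trombetti showed in \cite{AMNT1} that
\[
\lim_{p\to\infty}\lambda_{1,p}(\Omega)^{1/p}=\lambda_{1,\infty}(\Omega):=\frac1{1/\beta+r(\Omega)},
\]
where $r(\Omega)$ is the inradius. In \cite{AMNT2} they studied the limit $\lambda_{2,\infty}(\Omega)$ of $\lambda_{2,p}(\Omega)^{1/p}$. They proved that no smaller eigenvalue of \eqref{P} has a sign-changing eigenfunction, provided that $\Omega$ is convex and of class $C^2$ \cite[Theorem 1.3]{AMNT2}. Whether this holds for every Lipschitz set was left open, and it is the question we answer here.

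We first need the value of the limit on a nonconvex set. Let $d_\Omega$ be the geodesic distance of $\Omega$, extended by continuity to $\Ob$. Let $D(\Omega)$ be the corresponding diameter, let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and put
\begin{equation}\label{s}
s(\Omega)=\max_{x_1,x_2\in\Ob}\min\Big\{\frac{d_\Omega(x_1,x_2)}2,\ \frac1\beta+d(x_1),\ \frac1\beta+d(x_2)\Big\}.
\end{equation}

\begin{theorem}\label{T1}
We have
\[
\lim_{p\to\infty}\lambda_{2,p}(\Omega)^{1/p}=\frac1{s(\Omega)}=:\lambda_{2,\infty}(\Omega).
\]
For every $\beta>0$, each uniform limit of $L^p$-normalized second eigenfunctions changes sign.
\end{theorem}

The formula is that of \cite[Theorem 1.1]{AMNT2}, with $d_\Omega(x_1,x_2)$ in place of $|x_1-x_2|$. On nonconvex sets this correction is needed: for $\beta\le2/D(\Omega)$, \eqref{s} equals $D(\Omega)/2$, while the Euclidean version gives half the Euclidean diameter. The statement on the sign includes the case $\beta=2/D(\Omega)$, which was left open in \cite{AMNT2}.

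Our first main result shows that smoothness and convexity each suffice without the other.

\begin{theorem}\label{T2}
Assume that $\Omega$ is convex, or that it is of class $C^{1,\alpha}$ for some $\alpha>1/2$. Let $u\not\equiv0$ be a viscosity solution to \eqref{P} with $\lambda>0$.
\begin{enumerate}
\item[(i)] If $u$ does not change sign, then $\lambda=\lambda_{1,\infty}(\Omega)$.
\item[(ii)] If $u$ changes sign, then $\lambda\ge\lambda_{2,\infty}(\Omega)$. Equality holds for the limits of the second eigenfunctions.
\end{enumerate}
\end{theorem}

The second main result gives a negative answer for Lipschitz sets. The example has a continuous normal, so it does not depend on any convention about the boundary condition at corners.

\begin{theorem}\label{T3}
Let $n\ge3$, $\beta>0$ and $0<\eps<1$. There exist a bounded, connected, open set $\Omega\subset\R^n$ of class $C^1$ and a sign-changing viscosity solution to \eqref{P} whose eigenvalue satisfies
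\[
\lambda_{1,\infty}(\Omega)<\lambda<\eps\,\lambda_{2,\infty}(\Omega).
\]
\end{theorem}

Two cases are not decided here: nonconvex domains of class $C^{1,\alpha}$ with $0<\alpha\le1/2$, and, in the plane, nonconvex domains that are only $C^1$ or Lipschitz.

\medskip
The study of these limits began with the Dirichlet problem, in the work of Juutinen, Lindqvist and Manfredi \cite{JLM,JL}. For Neumann conditions the limit of the first nontrivial eigenvalue is $2/D(\Omega)$, see \cite{EKNT,RS}. Esposito, Kawohl, Nitsch and Trombetti \cite{EKNT} proved that this is the least positive eigenvalue of the limit problem on smooth convex sets, and left the Lipschitz case open. Our results apply to that question too.

\begin{cor}\label{C}
Under the assumptions of Theorem \ref{T2}, every positive Neumann eigenvalue of the $\infty$-Laplacian is at least $2/D(\Omega)$. For $n\ge3$ and $\eps>0$, there is a domain of class $C^1$ with a Neumann eigenvalue in $(0,\eps/D(\Omega))$.
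\end{cor}

In \cite{EKNT,AMNT2}, as in the work of Armstrong, Smart and Somersille \cite{ASS} on mixed problems, convexity makes cones satisfy the boundary inequality. On nonconvex $C^2$ domains Patrizi \cite{Pa} obtained Lipschitz estimates for the Neumann problem, with a constant depending on the domain. We need the sharp constant. We obtain it from the comparison with cones of Crandall, Evans and Gariepy \cite{CEG} and from maxima over small balls, as in \cite{AS,ASS}, by keeping the vertices slightly away from the boundary. The counterexample is built by successive corrugations of the boundary, in the spirit of Nash and Kuiper \cite{Na,Ku}. Its eigenfunction is then found by the method of \cite{BNV,Pa} for principal eigenvalues.

Section \ref{prel} contains the definitions and the known facts that we use. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{geom}, \ref{eig} and \ref{ex}, respectively.

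\section{Notations and Preliminaries}\label{prel}

\subsection{The viscosity $\infty$-eigenvalue problem}

The limit problem is
\begin{equation}\label{P}
F_\lambda[u]=0\ \text{ in }\Omega,\qquad G_\beta[u]=0\ \text{ on }\partial\Omega,
\end{equation}
where
\[
\begin{array}{lll}
F_\lambda[u]=\min\{|\nabla u|-\lambda u,\,-\Di u\},&G_\beta[u]=\max\{\beta u-|\nabla u|,\,\partial_\nu u\}&\text{if }u>0,\\[.5ex]
F_\lambda[u]=-\Di u,&G_\beta[u]=\partial_\nu u&\text{if }u=0,\\[.5ex]
F_\lambda[u]=-F_\lambda[-u],&G_\beta[u]=-G_\beta[-u]&\text{if }u<0.
\end{array}
\]
In the Neumann problem, $G_\beta[u]$ is replaced by $\partial_\nu u$.

If $\Omega$ is of class $C^1$, we let $\mathcal N(z)$ consist of the outer unit normal at $z\in\partial\Omega$. If $\Omega$ is convex, $\mathcal N(z)$ is the set of outer unit normals to the supporting hyperplanes at $z$. A function $\phi$ \emph{touches $u$ from above} at $x\in\Ob$ if it is $C^2$ near $x$, $\phi(x)=u(x)$, and $\phi\ge u$ near $x$ in $\Ob$.

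\begin{definition}
A function $u\in C(\Ob)$ is a viscosity subsolution to \eqref{P} if, whenever $\phi$ touches $u$ from above at $x\in\Ob$, either $F_\lambda[\phi](x)\le0$, or $x\in\partial\Omega$ and $G_\beta[\phi](x)\le0$ for some $\nu\in\mathcal N(x)$. Supersolutions are defined by touching from below and reversing the inequalities. A solution is both a subsolution and a supersolution.
\end{definition}

On $C^1$ domains this is the definition of \cite{AMNT2}; see also \cite[Section 7]{CIL}.

\begin{lemma}\label{NR}
A solution to the Neumann problem with eigenvalue $\lambda$ solves \eqref{P} for every $\beta\in(0,\lambda]$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider boundary points where $u>0$. There $G_\beta[\phi]\ge\partial_\nu\phi$, which gives the supersolution property. If $\phi$ touches from above and $F_\lambda[\phi]>0$, then $|\nabla\phi|>\lambda u\ge\beta u$ and $\partial_\nu\phi\le0$. Hence $G_\beta[\phi]\le0$.
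\end{proof}

We also use the strong minimum principle: a nonnegative viscosity supersolution to $-\Di u=0$ in $\Omega$ is either positive or identically zero \cite{CEG}.

\subsection{The $p$-Laplace eigenvalues}

Let $Q_p(w)=\big(\int_\Omega|\nabla w|^p+\beta^p\int_{\partial\Omega}|w|^p\big)/\int_\Omega|w|^p$. The number $\lambda_{2,p}(\Omega)$ is the second min-max value of $Q_p$, so it does not exceed the maximum of $Q_p$ on any two-dimensional subspace. Its eigenfunctions change sign. For these facts see \cite{Le} and \cite[Section 2]{AMNT2}.

By \cite[Proposition 3.2 and Theorem 3.3]{AMNT2}, the $L^p$-normalized second eigenfunctions converge uniformly along subsequences. Each limit has sup norm $1$ and solves \eqref{P} with $\lambda=\lim\lambda_{2,p}(\Omega)^{1/p}$. The equation inside $\Omega$ requires no regularity of the boundary. At the boundary the argument only needs limits of normals to be normals, so it covers convex sets with corners.

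\section{The geometric characterization}\label{geom}

We call $v\in W^{1,\infty}(\Omega)$ a \emph{$\Lambda$-competitor} if
\[
v\ge0,\qquad\max_{\Ob}v=1,\qquad\|\nabla v\|_{L^\infty(\Omega)}\le\Lambda,\qquad\beta\|v\|_{L^\infty(\partial\Omega)}\le\Lambda.
\]

\begin{lemma}\label{comp}
If there is a $\Lambda$-competitor, then $\Lambda\ge\lambda_{1,\infty}(\Omega)$. If there are two of them, $v_1$ and $v_2$, with $v_1v_2\equiv0$, then $\Lambda\ge1/s(\Omega)$.
\end{lemma}

\begin{proof}
Let $v_i(x_i)=1$. Following the segment from $x_i$ to a nearest boundary point, we get $1\le\Lambda/\beta+\Lambda d(x_i)$. This proves the first claim. For the second, $|\nabla(v_1-v_2)|\le\Lambda$ a.e., so that also $2\le\Lambda d_\Omega(x_1,x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x_1,x_2$ realize $s=s(\Omega)$ and put $C_i=(1-d_\Omega(\cdot,x_i)/s)_+$. These are $(1/s)$-competitors with $C_1C_2\equiv0$. On their span $Q_p\le\max_iQ_p(C_i)$, and therefore $\limsup_p\lambda_{2,p}^{1/p}\le1/s$.

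Now let $u_p$ be second eigenfunctions, along a sequence for which $\lambda_{2,p}^{1/p}\to\Lambda$. Testing the equation with $u_p^\pm$, we see that $v_p^\pm=u_p^\pm/\|u_p^\pm\|_{L^p}$ satisfy $Q_p(v_p^\pm)=\lambda_{2,p}$. By the inequalities of H\"older and Morrey, a subsequence of $v_p^\pm$ converges uniformly and weakly in every $W^{1,m}(\Omega)$. The limits $v^\pm$ are $\Lambda$-competitors by lower semicontinuity, and $v^+v^-\equiv0$. Lemma \ref{comp} gives $\Lambda\ge1/s$.

Finally, suppose that $u_p\to u_\infty\ge0$. Then $-\Di u_\infty\ge0$, so $u_\infty>0$ in $\Omega$. But $u_\infty\le0$ on the nonempty open set $\Omega\cap\{v^->0\}$, a contradiction. The case $u_\infty\le0$ is symmetric.
\end{proof}

\section{The $\infty$-eigenvalue problem}\label{eig}

In this section $\Omega$ is as in Theorem \ref{T2}. In both cases there are $K\ge0$ and $\alpha\in(1/2,1]$ such that
\begin{equation}\label{H}
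\nu\cdot(x-z)\le K|x-z|^{1+\alpha}\qquad\text{for }x\in\Ob,\ z\in\partial\Omega,\ \nu\in\mathcal N(z).
\end{equation}
The main step is the following sharp gradient bound.

\begin{prop}\label{lip}
Let $\Lambda>0$ and $0\le v\in C(\Ob)$. Suppose that, whenever $\phi$ touches $v$ from above at a point $x$ where
\[
v(x)>0,\qquad|\nabla\phi(x)|>\Lambda,\qquad\Di\phi(x)<0,
\]
we have $x\in\partial\Omega$ and $\nabla\phi(x)\cdot\nu\le0$ for some $\nu\in\mathcal N(x)$. Then $\|\nabla v\|_{L^\infty(\Omega)}\le\Lambda$.
\end{prop}

\begin{proof}
We may take $\Lambda=1$. Let $r>0$ be small, $h=(K+1)(4r)^{1+\alpha}\le r$, and $\Omega_h=\{x\in\Omega:d(x)\ge h\}$.

\emph{Step 1: geometry at scale $r$.} Applying \eqref{H} to $x=y+h\nu$, we find
\begin{equation}\label{star}
\nu\cdot(z-y)>0\qquad\text{if }y\in\Omega_h,\ z\in\partial\Omega,\ |z-y|\le3r,\ \nu\in\mathcal N(z).
\end{equation}
Thus a segment of length at most $3r$ with endpoints in $\Omega_h$ cannot meet $\partial\Omega$, because \eqref{star} cannot hold for both endpoints. Translating by all vectors of length at most $h$, we see that such a segment lies in $\Omega_h$ if its endpoints lie in $\Omega_{2h}$. Also, since $\Omega$ is Lipschitz, every point of $\Ob$ is within $Ch$ of $\Omega_{2h}$, with $C=C(\Omega)$.

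\emph{Step 2: comparison with cones.} For $y\in\Omega_h$ define
\[
M(y)=\max_{\Ob\cap\overline{B_{2r}(y)}}v,\qquad S(y)=\max\Big\{1,\frac{M(y)-v(y)}{2r}\Big\}.
\]
We claim that
\begin{equation}\label{cone}
v(x)\le v(y)+S(y)|x-y|\qquad\text{for }x\in\Ob\cap\overline{B_{2r}(y)}.
\end{equation}
Let $\phi(x)=v(y)+(S(y)+\eps)|x-y|-\eps|x-y|^2/(8r)$. Then $v\le\phi$ at $y$ and on $\Ob\cap\partial B_{2r}(y)$. At a positive maximum of $v-\phi$ we would have $v>0$, $|\nabla\phi|>1$ and $\Di\phi<0$. If the point were on $\partial\Omega$, \eqref{star} would also give $\nabla\phi\cdot\nu>0$ for all normals. This is excluded, and \eqref{cone} follows as $\eps\to0$.

\emph{Step 3: moving the vertex.} Suppose that $S(y)>1$. By \eqref{cone}, $M(y)=v(z)=v(y)+2rS(y)$ for some $z\in\Ob$ with $|z-y|=2r$. Choose points of $\Omega_{2h}$ within $Ch$ of $y$ and of $z$. By Step 1 the segment joining them lies in $\Omega_h$. It contains a point $y'$ equidistant from $y$ and $z$, and $y'$ is within $Ch$ of the line through $y$ and $z$. Hence
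\[
|y'-y|=|y'-z|\le(1+\kappa)r,\qquad\kappa=C^2h^2/r^2=O(r^{2\alpha}).
\]
Using \eqref{cone} at $y$ and at $y'$, we obtain
\[
(1-\kappa)rS(y)\le v(z)-v(y')\le(1+\kappa)rS(y').
\]
If $S(y')>1$, the second inequality also gives $M(y')=v(y')+2rS(y')\ge M(y)+r/2$. So, repeating the construction, we reach a point where $S=1$ after at most $1+2\max v/r$ steps. Consequently
\[
\sup_{\Omega_h}S\le\Big(\frac{1+\kappa}{1-\kappa}\Big)^{1+2\max v/r}.
\]
Since $2\alpha>1$, the right-hand side tends to $1$ as $r\to0$. Together with \eqref{cone}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first show that, if $u^+\not\equiv0$, then $v=u^+/\max u^+$ is a $\lambda$-competitor. Let $\phi$ touch $v$ from above at a point $x$ where $v>0$, $|\nabla\phi|>\lambda$ and $\Di\phi<0$. Then $F_\lambda[\phi](x)>0$, and so
\begin{equation}\label{bc}
x\in\partial\Omega,\qquad|\nabla\phi(x)|\ge\beta v(x),\qquad\nabla\phi(x)\cdot\nu\le0\ \text{ for some }\nu\in\mathcal N(x).
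\end{equation}
Proposition \ref{lip} gives $\|\nabla v\|_\infty\le\lambda$.

Suppose that $\lambda<\Lambda<\beta v(z)$ for some $z\in\partial\Omega$. Take $y\notin\Ob$ close to $z$, and a smooth $f$ with $f(0)=0$, $f''<0$ and $\lambda<f'<\Lambda$. At a maximum point $x$ of $v-f(|\cdot-y|)$ on $\Ob$ we have $v(x)\ge v(z)-\Lambda|z-y|>\Lambda/\beta$. This contradicts the middle inequality in \eqref{bc}. Hence $v$ is a $\lambda$-competitor.

The same holds for $u^-$. Lemma \ref{comp} now gives the inequality in (ii), and the bound $\lambda\ge\lambda_{1,\infty}(\Omega)$ in (i). The equality in (ii) follows from Theorem \ref{T1}.

It remains to prove that $\lambda\le\lambda_{1,\infty}(\Omega)$ when $u\ge0$. In this case $u>0$ in $\Omega$. Let $B\subset\Omega$ be a ball with centre $x_0$ and radius $r=r(\Omega)$, normalize $u(x_0)=1$, and fix $0<\Lambda<\lambda$. For small $\eps>0$ we minimize $u+\Lambda|x-x_0|-\eps|x-x_0|^2$ over $\overline B$.

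The minimum is not attained in $B\setminus\{x_0\}$, because $-\Di u\ge0$. Suppose it is attained at $x_0$, and let $\Lambda<\Lambda'<\lambda$. Then $u+\Lambda'|x-x_0|$ has a strict minimum at $x_0$. For small $\delta$, the function $u+\Lambda'(\delta^2+|x-x_0|^2)^{1/2}$ therefore has a local minimum near $x_0$. This contradicts the viscosity inequality $|\nabla u|\ge\lambda u$. Letting $\eps\to0$, we find $z\in\partial B$ such that
\begin{equation}\label{slope}
u(x)\ge u(z)+\Lambda|x-z|\qquad\text{on the segment }[x_0,z].
\end{equation}

Let $m>u(z)$. We check that $(m-u)^+$ satisfies the hypothesis of Proposition \ref{lip} with constant $\beta m$. If $\phi$ is a test function as in that hypothesis, then $m-\phi$ touches $u$ from below, $F_\lambda[m-\phi]<0$, and $|\nabla\phi|>\beta u$. So the point lies on $\partial\Omega$ and $\nabla\phi\cdot\nu\le0$ for some normal, as required. The proposition and \eqref{slope} give $\Lambda\le\beta m$. Thus $\Lambda\le\beta u(z)\le\beta(1-\Lambda r)$, that is, $\Lambda\le\lambda_{1,\infty}(\Omega)$. We conclude by letting $\Lambda\to\lambda$.
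\end{proof}

\section{A counterexample of class $C^1$}\label{ex}

We work in $\R^3$, with cylindrical coordinates $(x,r,\omega)$. In a long tube there are $\infty$-subharmonic functions whose slope drops along the axis by a large factor, and whose normal derivative $\theta$ is positive but small. We shall drive $\theta$ to zero by corrugating the boundary.

A corrugation of slope $\delta$ lowers $\theta$ only by a fraction of order $\delta^2$. Many corrugations are therefore needed, and the difficulty is to keep their accumulated slope small. This is done in Lemma \ref{stage}.

\subsection{The profile}

For a function $U(\eta,\tau)$ we put
\[
\mathcal LU=U_{\tau\tau}-2U_\eta U_{\eta\tau}+U_\eta^2U_{\eta\eta}.
\]
We write $\langle\cdot\rangle$ for the mean of a $2$-periodic function of $\eta$.

\begin{lemma}\label{prof}
There are $c_0,\tau_0>0$ and a Lipschitz function $V$ on $\R\times[0,\infty)$, $2$-periodic in $\eta$, with the following properties.
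\begin{enumerate}
\item[(a)] $V$ is smooth for $\tau\le\tau_0$ and vanishes for $\tau\ge400$.
\item[(b)] At each point with $\tau>0$, $V$ is touched from below either by $0$, or by a smooth function $U$ such that $\mathcal LU\ge c_0$ and $|U|+|\nabla U|+|D^2U|\le1/c_0$ at that point.
\item[(c)] $\langle V_\tau-\frac12V_\eta^2\rangle\ge c_0$ at $\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(\eta)=\max_{j\in\mathbb Z}\big(\frac1{50}-\frac25(\eta-2j)^2\big)$. Then $\langle P\rangle=-\frac{17}{150}$ and $\frac12\langle P'^2\rangle=\frac{16}{150}$. Let $h=\frac1{600}$, and let $\bar P$ be a mollification of $P$ with $|\bar P-P|<h^2/4$. Define
\[
V^1=\frac{P(\eta)}{1+\tau}+1-\frac\tau{300},\qquad
V^0=\frac{\bar P(\eta)}{1+\tau}+1-\frac\tau{300}+\frac{(h-\tau)^2}2-\frac{h^2}4.
\]
We have $V^0>V^1$ at $\tau=0$ and $V^1>\max\{V^0,0\}$ at $\tau=h$, while $V^1<0$ for $\tau\ge400$. Set $V=\max\{V^0,V^1\}$ for $\tau\le h$ and $V=\max\{V^1,0\}$ for $\tau\ge h$. Then (a) holds.

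On the smooth branch of $V^1$ corresponding to $j=0$, we have for $|\eta|\le1$
\[
\mathcal LV^1=\frac{2P+P'^2(2+P'')}{(1+\tau)^3}=\frac{5-4\eta^2}{125(1+\tau)^3}>0.
\]
The other branches are translates of this one. Since $\bar P\ge-\frac25$ and $\bar P''\ge-\frac45$, the same computation gives $\mathcal LV^0\ge-\frac45+1$. This proves (b).

Mollification preserves $\langle P\rangle$ and does not increase $\langle P'^2\rangle$. So the mean in (c) is at least $\frac{17}{150}-\frac{16}{150}-\frac1{300}-h=\frac1{600}$.
\end{proof}

\subsection{Corrugations}

Fix $\ell>0$. A smooth positive function $R$ on $[0,\ell]\times S^1$ defines the tube $T=\{0\le x\le\ell,\ r\le R(x,\omega)\}$, with lateral surface $\Sigma=\{r=R\}$. We call $(R,u)$ a \emph{pair} if $u$ is Lipschitz on $T$, is smooth near $\Sigma$, and satisfies $-\Di u\le0$ in the viscosity sense in the interior of $T$.

On $\Sigma$ we write $\nu$ for the outer unit normal, and
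\[
q=\nabla u,\qquad\theta=q\cdot\nu.
\]
We regard these as functions of $(x,\omega)$, which lets us compare different pairs. A pair is \emph{admissible} if $\theta>0$ and
\begin{equation}\label{adm}
|\nu-e_r|<\tfrac1{100},\qquad\operatorname{dist}\big(q,\{te_x:t\ge1\}\big)<\tfrac1{100}.
\end{equation}
In this subsection $C$ and the constants in $O(\cdot)$ are absolute. The constants in $O_*(\cdot)$ may depend on all the data except the frequency $N$.

\begin{lemma}\label{step}
There is an absolute constant $\delta_0>0$ with the following property. Let $(R,u)$ be admissible, $0<\delta\le\delta_0$ and $0<\rho\le\frac1{10}$. Suppose that we are given
\begin{itemize}
\item a smooth unit vector field $\xi$ along $\Sigma$, with $\xi\cdot q=0$ and $\xi\cdot\nu=-\rho$;
\item a smooth function $a:\Sigma\to(0,\delta]$;
\item a smooth function $\sigma$ on $\Sigma\times\R$, $2$-periodic in the last variable $\eta$, with $\langle\sigma\rangle=0$ and $|\sigma|\le\delta$.
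\end{itemize}
Then for every large integer $N$ there is a pair $(\tilde R,\tilde u)$ with $\tilde R\le R$,
\[
\tilde R-R=O_*(1/N),\qquad\tilde u-u=O_*(1/N),\qquad\|\nabla\tilde u-\nabla u\|_{L^\infty(\tilde T)}\le C\delta\max\theta,
\]
and such that for each $(x,\omega)$ there is $\eta$ for which
\begin{equation}\label{new}
\tilde\nu=\frac{\nu+\sigma\xi}{|\nu+\sigma\xi|}+O_*(1/N),\qquad
\tilde q=q+\theta\big(aV_\eta\,\xi-a^2V_\tau\,\nu+O(\delta^3)\big).
\end{equation}
Here $\sigma$ is evaluated at $(x,\omega,\eta)$, and $V_\eta,V_\tau$ at $(\eta,0)$.
\end{lemma}

\begin{proof}
The field $\nu\times\xi$ is tangent to $\Sigma$, and by \eqref{adm} its $x$-component never vanishes. Its integral curves therefore foliate $\Sigma$ and join the two ends. Let $\varphi:\Sigma\to\R/2\mathbb Z$ be constant on these curves and equal to $\pm\omega/\pi$ at $x=0$. For the appropriate sign, its tangential gradient is $k(\xi+\rho\nu)$ with $k$ smooth and positive. We extend $\varphi$ smoothly, so that $\nabla\varphi=k\xi$ on $\Sigma$.

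Let $d$ be a smooth function near $\Sigma$, with $d=0$ and $\nabla d=-\nu$ on $\Sigma$. Put $S(X,\eta)=2\delta+\int_0^\eta\sigma(X,\eta')\,d\eta'$. This function is periodic in $\eta$, and $\delta\le S\le3\delta$. Extend $k,a,\theta,S$ and the fields $\nu,\xi$ smoothly to a neighbourhood of $\Sigma$. We remove from $T$ the points near $\Sigma$ where $Nkd<S(X,N\varphi)$, and on the remaining set $\tilde T$ we define
\[
\tilde u=u+\frac{a\theta}{Nk}\,V(N\varphi,\,Nka\,d).
\]
The correction is supported in a layer $0\le d\le O_*(1/N)$, and it is taken to be zero elsewhere.

In this layer,
\[
\nabla\big(Nkd-S(X,N\varphi)\big)=-Nk(\nu+\sigma\xi)+O_*(1).
\]
Hence $\tilde T$ is a tube with a smooth radius $\tilde R\le R$, and the formula for $\tilde\nu$ holds with $\eta$ equal to the value of $N\varphi$ at the point of $\tilde\Sigma$. Moreover, almost everywhere in the layer,
\begin{equation}\label{grad}
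\nabla\tilde u=\nabla u+\theta(aV_\eta\xi-a^2V_\tau\nu)+O_*(1/N).
\end{equation}
On $\tilde\Sigma$ the second argument of $V$ equals $aS\le3\delta^2<\tau_0$. So $\tilde u$ is smooth near $\tilde\Sigma$, and \eqref{grad} gives the remaining estimates for large $N$.

We must still show that $-\Di\tilde u\le0$. Let $\phi$ touch $\tilde u$ from above at an interior point. Outside the layer, or if the first alternative of Lemma \ref{prof}(b) holds, $\phi$ also touches $u$ from above, and we are done.

Otherwise $\phi$ touches from above the smooth function $w$ obtained by replacing $V$ with $U$ in the definition of $\tilde u$. The gradients of the two arguments of $U$ are $Nk\xi+O_*(1)$ and $-Nka\nu+O_*(1)$. By \eqref{grad} for $w$, and since $q\cdot\xi=0$,
\[
\big(\nabla w\cdot\xi,\ -a\nabla w\cdot\nu\big)=a\theta\big[(U_\eta,-1)+O(a)\big]+O_*(1/N).
\]
It follows that
\[
\Di w=Nka^3\theta^3\big(\mathcal LU+O(a)\big)+O_*(1).
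\]
This is positive if $\delta_0$ is small and $N$ is large. Hence $\Di\phi\ge\Di w>0$.
\end{proof}

\begin{lemma}\label{stage}
There are absolute constants $L_0,C_0>0$ with the following property. Let $0<L\le L_0$. Let $(R_0,u_0)$ be a pair with $0<\theta_0\le\eps\le L^{12}$, which satisfies \eqref{adm} with $\frac1{200}$ in place of $\frac1{100}$. Then there is an admissible pair $(R,u)$ such that $R\le R_0$, $\theta\le\frac34\eps$ and
\[
|R-R_0|+|\nu-\nu_0|+|q-q_0|+\|u-u_0\|_{W^{1,\infty}(T)}\le C_0L.
\]
\end{lemma}

\begin{proof}
Put
\[
e=\frac{\nu_0\times q_0}{|\nu_0\times q_0|},\qquad\rho=L^7,\qquad\delta=L^{10},\qquad W(\zeta)=(\zeta/L)^4.
\]
For a pair with $\theta>0$ and for $t\in[0,\frac12]$, we define
\[
\zeta=\nu\cdot e,\qquad\Psi_t=\log\theta+(1-t)W(\zeta)+t.
\]
Initially $\zeta=0$ and $\Psi_0\le\log\eps$. We shall check that all the pairs that we construct satisfy
\begin{equation}\label{ind}
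|\zeta|\le3L,\qquad0<\theta\le2\eps,\qquad|q-q_0|\le L,\qquad\nu\cdot\nu_0>0.
\end{equation}
Under \eqref{ind}, both $\nu$ and $\nu_0$ have components $O(L)$ along the orthonormal vectors $e$ and $q_0/|q_0|$. Thus $\nu=\nu_0+O(L)$, and the pair is admissible if $L_0$ is small.

\medskip
\emph{Step 1: one corrugation.} Fix $t$ and a pair satisfying \eqref{ind}. Of the two unit fields with $\xi\cdot q=0$ and $\xi\cdot\nu=-\rho$, we choose the one with $\xi=e+O(L)$. At each point of $\Sigma$ let
\[
w(\sigma)=(1-t)\,W\Big(\frac{(\nu+\sigma\xi)\cdot e}{|\nu+\sigma\xi|}\Big),\qquad b=w'(0),\qquad b'=w''(0).
\]
Then $b=(1-t)W'(\zeta)\,(\xi+\rho\nu)\cdot e$ is $W'(\zeta)$ times a number in $[\frac14,1]$. We also have $|b'|\le C\zeta^2L^{-4}$, and $|w'''(\sigma)|\le CL^{-3}$ for $|\sigma|\le L$.

Where $\zeta\ge-L^4$, we have $b\ge-4L^8\ge-\rho/2$. There we may define $m=\rho/(\rho+b)\in(0,2]$, and we claim that
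\begin{equation}\label{small}
m^2|b'|\le CL^2.
\end{equation}
For $|\zeta|\le L^4$ this follows from $|b'|\le CL^4$. For $\zeta\ge L^4$ we have $m\le\rho L^4/\zeta^3$, and so $m^2|b'|\le C\rho^2L^4/\zeta^4\le CL^2$.

With $V_\eta,V_\tau$ evaluated at $(\eta,0)$, let
\[
Z=\Big(m-\frac{m^2}2\Big)V_\eta^2-V_\tau+\Big(\rho^2m^2-\frac{\rho^2}2+\frac{m^2b'}2\Big)V_\eta^2.
\]
Since $m-m^2/2\le1/2$, Lemma \ref{prof}(c) and \eqref{small} give $|Z|\le C$ and $\langle Z\rangle\le-c_0/2$.

Let $\chi=\chi(\zeta)\in[0,1]$ be a smooth cutoff, equal to $1$ on $[-L^4/2,3L/2]$ and supported in $(-L^4,2L)$. Define
\[
a=\delta\chi+\delta^3,\qquad
\sigma=\delta\chi\,mV_\eta+\delta^2\chi^2\,\frac{\langle Z\rangle-Z}{\rho+b},
\]
with $\sigma=0$ where $\chi=0$. Then $\langle\sigma\rangle=0$. The last term of $\sigma$ is $O(\delta^2/\rho)$, so $a$ and $\sigma$ are $O(\delta)$. We apply Lemma \ref{step}, with $C\delta$ in place of $\delta$ and with $N$ large.

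From \eqref{new} we get
\[
\frac{\tilde\theta}\theta=\frac{1+aV_\eta(\sigma-\rho)-a^2V_\tau+O(\delta^3)}{(1-2\rho\sigma+\sigma^2)^{1/2}}.
\]
In particular $\tilde\theta>0$. Taking logarithms and expanding $w$, we find
\begin{align*}
\tilde\Psi_t-\Psi_t={}&(\rho+b)\sigma-a\rho V_\eta\\
&+a\sigma V_\eta-a^2V_\tau-\tfrac12\sigma^2+\rho^2\big(\sigma^2-\tfrac12a^2V_\eta^2\big)+\tfrac12b'\sigma^2+O(L^{-3}\delta^3).
\end{align*}
The first line of the right-hand side equals $\delta^2\chi^2(\langle Z\rangle-Z)+O(\delta^3)$. Since $|b'|\le CL^{-2}$, the second line equals $\delta^2\chi^2Z+O(L^{-2}\delta^3/\rho)$, and this error is $O(L\delta^2)$. Therefore
\begin{equation}\label{gain}
\tilde\Psi_t\le\Psi_t-\frac{c_0}2\,\delta^2\chi^2+CL\delta^2.
\end{equation}
The corrugation changes $\nu$ and $\zeta$ by $O(\delta)$, and it changes $q$ and $\nabla u$ by $O(\delta\eps)$. At points where $|\zeta|\ge2L$, it changes $\zeta$ only by $O_*(1/N)$.

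\medskip
\emph{Step 2: iteration.} Let $M=\lceil1/(c_0\delta^2)\rceil$. Starting from $t=0$, we perform $M$ rounds. A round consists of Step 1, then Step 1 with $-e$ in place of $e$, and then an increase of $t$ by $1/(2M)$. As $W$ is even, \eqref{gain} holds for both corrugations.

The increase of $t$ changes $\Psi_t$ by $(1-W(\zeta))/(2M)$. This is at most $c_0\delta^2/2$, and it is positive only where $|\zeta|<L$. At such a point we had $|\zeta|\le5L/4$ throughout the round. If $\zeta\ge-L^4/2$ at the start of the round, then $\chi=1$ in the first corrugation. Otherwise $\zeta$ is still negative after the first corrugation, and $\chi=1$ in the second. By \eqref{gain}, each round therefore raises $\Psi_t$ by at most $CL\delta^2$ at every point. So, at all times,
\begin{equation}\label{Psi}
\Psi_t\le\log\eps+CL.
\end{equation}

We can now check \eqref{ind} by induction. Inequality \eqref{Psi} gives $\theta\le2\eps$. The total change of $q$ and of $\nabla u$ is at most $CM\delta\eps\le CL^2\le L$. By choosing each frequency large, we keep $|\zeta|\le3L$, and we make the total changes of $R$ and of $u$ smaller than $L$. The condition $\nu\cdot\nu_0>0$ persists, because before each corrugation $\nu=\nu_0+O(L)$.

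At the end $t=\frac12$, and \eqref{Psi} gives $\theta\le\exp(-\frac12+CL)\,\eps\le\frac34\eps$.
\end{proof}

\subsection{The domain and a subsolution}

Let $L_j=L_1/j^2$, where $L_1\le L_0$ is such that $C_0\sum_jL_j<\frac1{400}$. Choose $0<\eps_1<\frac1{400}$ so small that $\eps_j:=(3/4)^{j-1}\eps_1\le L_j^{12}$ for all $j\ge1$.

Fix $H\ge1$ and a smooth function $f$ on $[0,1]$ such that
\[
f(0)=-1,\qquad f'\ge1,\qquad f(t)=H+t-\tfrac34\ \text{ for }t\ge\tfrac12.
\]
From now on $\ell$ is large, depending on $f$ and $\eps_1$. Put
\[
R_1\equiv1,\qquad u_1=\ell f(x/\ell)+\frac{\eps_1}2\Big(r+\frac{r^2}2\Big).
\]
Off the axis, $\Di u_1\ge f'^2f''/\ell+\eps_1^3/8>0$. On the axis no $C^2$ function touches $u_1$ from above. So $(R_1,u_1)$ is a pair, and $\theta_1=\eps_1$.

We apply Lemma \ref{stage} repeatedly, with $L=L_j$ and $\eps=\eps_j$. This gives admissible pairs $(R_j,u_j)$ with decreasing tubes $T_j$ and with $\theta_j\le\eps_j$. The radii and the normals converge uniformly, so $R_j\to R_\infty$ in $C^1$. On the limit tube $T_\infty$ we have $u_j\to u_\infty$ in $W^{1,\infty}$. The total changes of $R$, $\nu$ and $u$ are less than $\frac1{400}$.

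We claim that, if $\phi$ touches $u_\infty$ from above at a point $X\in T_\infty$ with $0<x<\ell$, then
\begin{equation}\label{sub}
\Di\phi(X)\ge0,\qquad\text{or}\qquad X\in\Sigma_\infty\ \text{ and }\ \partial_\nu\phi(X)\le0.
\end{equation}
We may assume that the contact is strict. The $u_j$ are uniformly Lipschitz, so $u_j-\phi$ has local maxima on $T_j$ at points $X_j\to X$. If $X_j$ is an interior point, then $\Di\phi(X_j)\ge0$. If $X_j\in\Sigma_j$, then $\nabla\phi(X_j)\cdot\nu_j\le\theta_j\le\eps_j$. Since $\nu_j$ converges uniformly, \eqref{sub} follows.

For large $\ell$ we have $u_\infty<0$ where $x\le3$, and $u_\infty>H\ell$ where $x\ge\ell-3$. Moreover, $u_\infty<H\ell$ where $x\le3\ell/5$, and $|\nabla u_\infty|\le2$ where $x\ge\ell/2$.

Using a cutoff in $x$, we change $R_\infty$ outside $2\le x\le\ell-2$ so that it equals $1$ for $x\le1$ and for $x\ge\ell-1$. We close the tube at $x=\ell$ with a half ball, and reflect it across $\{x=0\}$. The interior of the resulting set is our domain $\Omega$. It is of class $C^1$, its lateral normal is within $\frac1{10}$ of $e_r$, and $D(\Omega)\le2\ell+C$.

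Let $E=\Ob\cap\{x>0\}$. For $\lambda\ge0$ and $0\le\kappa\le1$, consider the problem
\begin{equation}\label{aux}
\min\{|\nabla u|-\lambda u-\kappa,\,-\Di u\}=0\ \text{ in }E\cap\Omega,\qquad\partial_\nu u=0\ \text{ on }E\cap\partial\Omega.
\end{equation}
We denote by $\mathcal S(\lambda,\kappa)$ the set of its nonnegative viscosity subsolutions that are continuous on $\overline E$ and vanish for $x=0$.

Let $\underline u=\min\{u_\infty^+/(H\ell),1\}$, extended by $0$ for $x\le3$ and by $1$ for $x\ge\ell-3$. We claim that
\begin{equation}\label{low}
\underline u\in\mathcal S(\lambda_0,0),\qquad\lambda_0=\frac2{H\ell}.
\end{equation}
Let $\phi$ touch $\underline u$ from above at $X$. If $0<\underline u(X)<1$, we use \eqref{sub}. If $\underline u(X)=0$, then $\phi$ has a local minimum on $\Ob$ at $X$. So either $\nabla\phi(X)=0$, or $X\in\partial\Omega$ and $\partial_\nu\phi(X)\le0$. If $\underline u(X)=1$, then $|\nabla\underline u|\le\lambda_0$ near $X$. Unless $X\in\partial\Omega$ and $\partial_\nu\phi(X)\le0$, we can move from $X$ in the direction $-\nabla\phi(X)$ while staying in $\Omega$. This gives $|\nabla\phi(X)|\le\lambda_0$, and \eqref{low} is proved.

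\subsection{The eigenfunction}

\begin{prop}\label{perron}
The Neumann problem in $\Omega$ has a sign-changing viscosity solution with eigenvalue $\lambda_*\in(0,\lambda_0]$.
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} Since $\Omega$ is of class $C^1$, there is $r_0>0$ with the following property. For each $X_0\in\Ob$ there is a unit vector $e$ such that
\[
\nu(X)\cdot e\ge\tfrac12,\qquad\nu(X)\cdot(X-X_0)\ge-\tfrac1{100}|X-X_0|\qquad\text{for }X\in\partial\Omega\cap B_{r_0}(X_0).
\]
Let $g(X)=|X-X_0|+\frac1{10}e\cdot(X-X_0)$. In $B_{r_0}(X_0)\setminus\{X_0\}$ we have $|\nabla g|\ge\frac9{10}$ and $\Di g\le1/(100|X-X_0|)$, and $\partial_\nu g>0$ on $\partial\Omega$. In particular,
\[
\Di\sqrt g=\tfrac18\,g^{-3/2}\Big(\Di g-\frac{|\nabla g|^4}{2g}\Big)<0.
\]

Let $u\in\mathcal S(\lambda,\kappa)$ with $\lambda\le\lambda_0$ and $u\le B$, and let $X_0\in\overline E$. If $A$ is large in terms of $B$, $\lambda_0$ and $r_0$, then $u(X_0)+A\sqrt g$ is a strict classical supersolution to \eqref{aux} in the punctured ball, at the points where $u$ exceeds it. It also dominates $u$ at $X_0$, on $\partial B_{r_0}(X_0)$ and on $\{x=0\}$. Hence $u\le u(X_0)+A\sqrt g$ in $\overline E\cap B_{r_0}(X_0)$. So bounded families of such subsolutions are equicontinuous.

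\emph{Step 2: the eigenvalue.} Let
\[
\lambda_*=\inf\{\lambda\ge0:\mathcal S(\lambda,0)\ne\{0\}\}.
\]
By \eqref{low}, $\lambda_*\le\lambda_0$. By Step 1 and the stability of viscosity subsolutions, there is $u_*\in\mathcal S(\lambda_*,0)$ with $\max u_*=1$.

The function $\psi=2-\exp(-x-r^2)$ is positive on $\overline E$. It satisfies $\nabla\psi\ne0$ and $\Di\psi<0$, and $\partial_\nu\psi>0$ on $E\cap\partial\Omega$. A positive multiple of $\psi$ touches $u_*$ from above at a point of $E$, and there $|\nabla\psi|\le\lambda_*\psi$. Thus $\lambda_*>0$.

\emph{Step 3: Perron's method.} Let $0<\lambda<\lambda_*$. The set $\mathcal S(\lambda,1)$ is bounded. Otherwise, normalizing and using Step 1, we would obtain a nonzero element of $\mathcal S(\lambda,0)$. Its supremum $u_\lambda$ is therefore continuous and belongs to $\mathcal S(\lambda,1)$.

The function $u_\lambda$ is also a supersolution, by the usual argument \cite[Sections 4 and 7]{CIL}. Indeed, suppose that $\phi$ touches it from below at $X_0\in E$ and violates the supersolution condition. For small $\gamma>0$, the function $\phi+\gamma-|X-X_0|^4$ is then a classical subsolution in a fixed neighbourhood of $X_0$. Taking its maximum with $u_\lambda$ there, we get a larger element of $\mathcal S(\lambda,1)$, which is impossible.

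Since $u_*/(\lambda_*-\lambda)\in\mathcal S(\lambda,1)$, we have $\max u_\lambda\to\infty$ as $\lambda\uparrow\lambda_*$. By Step 1, a subsequence of $u_\lambda/\max u_\lambda$ converges uniformly. The limit $u\ge0$ solves \eqref{aux} with $\lambda=\lambda_*$ and $\kappa=0$. It vanishes for $x=0$, and $\max u=1$.

\emph{Step 4: reflection.} We extend $u$ to $\Ob$ as an odd function of $x$. The Neumann problem needs to be checked only where $u=0$. At a zero with $x>0$, the supersolution condition follows from \eqref{aux}. The subsolution condition holds because a test function from above has a local minimum there. The case $x<0$ is symmetric.

Let $\phi$ touch $u$ from above at a point $X$ with $x=0$. Then $\phi$ has a local minimum at $X$ on the cross-section $\Ob\cap\{x=0\}$. If $X\in\partial\Omega$, this gives $\partial_\nu\phi(X)\le0$, since $\nu=e_r$. If $X\in\Omega$, it shows that $\nabla\phi(X)$ is parallel to $e_x$. As $u$ is odd, $\phi(X+te_x)+\phi(X-te_x)\ge0$ for small $t$. Therefore $\Di\phi(X)=\phi_x^2\phi_{xx}\ge0$. Test functions from below are treated in the same way.
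\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $n=3$, we take $\Omega$ and $u$ as in Proposition \ref{perron}. If $n\ge4$, we use Cartesian coordinates in $\R^3$ and replace them with
\[
\{(x,y,z)\in\R\times\R\times\R^{n-2}:(x,y,|z|-3)\in\Omega\}\qquad\text{and}\qquad u(x,y,|z|-3).
\]
This set is connected and of class $C^1$. At a contact point, the gradient of a test function is orthogonal to the orbit of the rotations in $z$, and so is the normal. Restricting the test function to the three-dimensional slice through that point thus preserves $|\nabla\phi|$, $\Di\phi$ and $\partial_\nu\phi$. So the new function is again a Neumann eigenfunction with eigenvalue $\lambda_*$.

In all cases $D(\Omega)\le3\ell$ for large $\ell$. Choosing $H>3/\eps$, we obtain
\begin{equation}\label{final}
0<\lambda_*D(\Omega)\le6/H<2\eps.
\end{equation}
This product is invariant under dilations, so we may rescale $\Omega$ to have $\lambda_*=\beta$. By Lemma \ref{NR}, $u$ solves \eqref{P} with $\lambda=\beta$. Since $\beta<2/D(\Omega)$, formula \eqref{s} gives $\lambda_{2,\infty}(\Omega)=2/D(\Omega)$. Hence
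\[
\lambda_{1,\infty}(\Omega)<\beta=\lambda<\eps\,\lambda_{2,\infty}(\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
A Neumann eigenfunction with eigenvalue $\lambda>0$ solves \eqref{P} with $\beta=\lambda$, by Lemma \ref{NR}. Since $\lambda_{1,\infty}(\Omega)<\beta$, Theorem \ref{T2} shows that it changes sign and that $\lambda\ge1/s(\Omega)\ge2/D(\Omega)$. The second statement follows from \eqref{final}.
\end{proof}

\end{document}
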